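\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm2*}{Theorem~\ref{th:main2}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\id}{{\rm Id}}
\newcommand{\dep}{{\rm depth}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bq}{\mathbf{q}}

\title{The automorphism group of a minimal shift of quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\sigma)$ be a minimal subshift with word complexity function $P_X(n)$. We prove that if $\liminf P_X(n)/n^2<\infty$, then either $\Aut(X)/\langle\sigma\rangle$ is locally finite or $\Aut(X)$ is virtually $\Z^2$. In particular, every finitely generated subgroup of $\Aut(X)$ is virtually abelian. The dichotomy fails at every faster growth rate, and it fails without minimality. We also prove that if $\log P_X(n)=o((n/\log n)^{2/3})$, then every finitely generated, torsion-free, metabelian subgroup of $\Aut(X)$ is virtually nilpotent. For these groups, this passes the exponent $1/2$ in the growth theorem of Cyr and Kra.
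\end{abstract}

\maketitle

\section{Quadratic growth and the automorphism group}

The automorphism group $\Aut(X)$ of a subshift $(X,\sigma)$ consists of the homeomorphisms of $X$ that commute with the shift $\sigma$. For a mixing shift of finite type it is very large, containing all finite groups and nonabelian free groups~\cite{H,BLR}. It is much smaller when the number $P_X(n)$ of words of length $n$ grows slowly. The model result concerns linear growth: if $X$ is minimal and $\liminf P_X(n)/n<\infty$, then $\Aut(X)/\langle\sigma\rangle$ is finite. This is due to Cyr and Kra~\cite{CKlin} and to Donoso, Durand, Maass and Petite~\cite{DDMP} (see also~\cite{CQY}). It is optimal, as Pavlov and Schmieding~\cite{PS} realize every countable locally finite group as $\Aut(X)/\langle\sigma\rangle$ for a minimal shift whose complexity exceeds linear by an arbitrarily slowly growing factor.

Several restrictions are known between linear and quadratic growth. Suppose that $\liminf P_X(n)/n^2=0$. Then $\Aut(X)$ contains no free semigroup of rank two~\cite{CKslow}, and if $X$ is transitive then $\Aut(X)/\langle\sigma\rangle$ is periodic~\cite{CKquad}. For transitive shifts, Pavlov and Schmieding~\cite{PS} improve ``periodic'' to ``locally finite'' when the complexity is very close to linear and, assuming the Gap Conjecture on growth of groups, when it is $o(n^{3/2}/\log n)$. For arbitrary shifts, $\Aut(X)$ is amenable when $P_X(n)=o(n^2/\log^2n)$ by~\cite{CKslow}, and when $P_X(n)=o(n^2/\log n)$ by~\cite{PS}.

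The picture changes at quadratic growth. A product of two Sturmian shifts has complexity $(n+1)^2$ and carries an action of $\Z^2$. An example of Salo and Schraudner, described in~\cite{CKslow}, has the same complexity and a free semigroup of automorphisms. For minimal shifts of quadratic growth, it follows from~\cite{CKstr} that $\Aut(X)$ is amenable and that its finitely generated \emph{torsion-free} subgroups are virtually abelian. This says nothing about lamplighter groups or infinite finitely generated torsion groups, and it does not bound the size of the whole group. Our main result is the quadratic counterpart of the linear theorem (definitions are in Section~\ref{sec:background}):

\begin{theorem}\label{th:main}
Let $(X,\sigma)$ be an infinite minimal subshift with
\[
\liminf_{n\to\infty}\frac{P_X(n)}{n^2}<\infty .
\]
Then exactly one of the following holds:
\begin{enumerate}[\rm(i)]
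\item $\Aut(X)/\langle\sigma\rangle$ is locally finite;
\item $\Aut(X)$ has a subgroup of finite index isomorphic to $\Z^2$.
\end{enumerate}
\end{theorem}

Thus every finitely generated subgroup of $\Aut(X)$ is virtually $\Z^d$ with $d\leq2$, so the example of Salo and Schraudner has no minimal analog of quadratic complexity. Moreover, a single automorphism of infinite order modulo the shift accounts for all the others, up to finite index. Both alternatives occur. At the end of Section~\ref{sec:structure} we show that the dichotomy fails as soon as $n^2$ is replaced by $n^2f(n)$ with $f(n)\to\infty$.

The proof starts from two observations of Cyr and Kra~\cite{CKstr}: slow growth produces words that extend uniquely for a long distance, and in a minimal shift such words act as barriers. Their count compares automorphisms with words, and it cannot see the finite groups that preserve a barrier. We count bispecial words instead, which Cassaigne~\cite{Cas} showed govern the second difference of $P_X$. To each bispecial word we attach a \emph{depth}, which an automorphism of range $R$ changes by at most $2R$. At scale $N$ there are only $O(N)$ deep words, and an infinite group of automorphisms spreads them over a range of depths of order $N$. This leaves room for only $O(R)$ automorphisms of range $R$ modulo the shift, whether or not they have finite order.

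Barriers also give information at much higher complexity. In~\cite{CKstr} it is shown that if $X$ is minimal and $\log P_X(n)=o(n^\beta)$ for some $\beta<1/2$, then finitely generated torsion-free subgroups of $\Aut(X)$ have subexponential growth. For metabelian groups we pass this exponent:

\begin{theorem}\label{th:main2}
Let $(X,\sigma)$ be a minimal subshift with
\[
\liminf_{n\to\infty}\frac{\log P_X(n)}{(n/\log n)^{2/3}}=0 .
\]
Then every finitely generated, torsion-free, metabelian subgroup of $\Aut(X)$ is virtually nilpotent.
\end{theorem}

In particular, $\Aut(X)$ contains no copy of the wreath product $\Z\wr\Z$. This group has no distorted cyclic subgroups, so the zero entropy obstruction of Cyr, Franks, Kra and Petite~\cite{CFKP} does not apply to it. Theorem~\ref{th:main2} falls short of the full zero entropy range. We do not know whether $\Z\wr\Z$ acts faithfully on some minimal shift of zero entropy, and we do not address the amenability questions raised for that range in~\cite{CKstr,CKslow}.

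\section{Background}\label{sec:background}

\subsection{Subshifts}
Fix a finite alphabet $\A$ and give $\A^\Z$ the product topology. The \emph{shift} is defined by $(\sigma x)_i=x_{i+1}$, and a \emph{subshift} is a nonempty closed set $X\subset\A^\Z$ with $\sigma X=X$. It is \emph{minimal} if all of its orbits are dense. In that case every point returns to every nonempty open set, with gaps bounded in terms of the set. An infinite minimal subshift has no periodic points.

An \emph{interval} is a finite nonempty set of consecutive integers. For an interval $I=[i,j]$ and $t\in\Z$, write
\[
I^t:=[i-t,j+t].
\]
A \emph{pattern} on $I$ is the restriction $\beta$ of some point of $X$ to $I$. Its \emph{cylinder} $[\beta]$ is the set of all points of $X$ with this restriction. Patterns can be translated, and a \emph{word} of $X$ is a pattern considered up to translation.

\subsection{Complexity}
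The \emph{complexity function} $P_X(n)$ counts the words of $X$ of length $n$. It is nondecreasing. A pattern on $I$ \emph{forces} an interval $J\supset I$ if all points of its cylinder agree on $J$.

\subsection{The automorphism group}
A map $\varphi\colon X\to X$ commuting with $\sigma$ has \emph{range} $R$ if $(\varphi x)_0$ depends only on $x_{-R},\dots,x_R$. As in~\cite{CKslow}, $\Aut_R(X)$ denotes the set of automorphisms $\varphi$ such that both $\varphi$ and $\varphi^{-1}$ have range $R$. By the Curtis--Hedlund--Lyndon Theorem~\cite{H}, $\Aut(X)=\bigcup_R\Aut_R(X)$. Ranges add under composition. If $\varphi\in\Aut_R(X)$ and $x,y$ agree on $I^R$, then $\varphi x$ and $\varphi y$ agree on $I$.

We need two facts about minimal shifts. The second is a variant of a lemma in~\cite{CKstr}.

\begin{lemma}\label{lem:identity}
Let $X$ be minimal. For each $R$ there exists $L(R)$ with the following property: if $\varphi\in\Aut_R(X)$ and, for some $x\in X$, the points $x$ and $\varphi x$ agree on an interval of length $L(R)$, then $\varphi=\id$.
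\end{lemma}

\begin{proof}
Choose $L(R)$ so that every word of length $L(R)$ contains every word of length $2R+1$. Then the local rule of $\varphi$ sends each word of length $2R+1$ to its middle letter.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $X$ be minimal and let $\varphi\in\Aut_R(X)$. Let $U\subset X$ be a nonempty open set whose points all agree on an interval $J$ with $|J|\geq R$. If $\varphi U\subset U$, then $\varphi$ has finite order.
\end{lemma}

\begin{proof}
Fix $x\in X$ and let $n<n'$ be consecutive return times of $x$ to $U$. For $j\geq0$, let $w_j$ be the word of $\varphi^jx$ on $[\min J+n,\max J+n']$. Since $\varphi U\subset U$, the first $|J|$ letters and the last $|J|$ letters of $w_j$ do not depend on $j$. As $|J|\geq R$, the word $w_j$ determines $w_{j+1}$. The gaps $n'-n$ are bounded, so there is a bound $M$, independent of $n$, on the number of values taken by $w_j$. Hence $w_{M+M!}=w_M$. This holds for all consecutive return times, so $\varphi^{M!}$ fixes the point $\varphi^Mx$. By Lemma~\ref{lem:identity}, $\varphi^{M!}=\id$.
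\end{proof}

\subsection{Groups}
A group is \emph{locally finite} if its finitely generated subgroups are finite, and \emph{metabelian} if its commutator subgroup is abelian. It has a property \emph{virtually} if some subgroup of finite index has that property. We use the following theorem of Justin~\cite{J} (see also~\cite{WD}): if the balls of radius $n$ in a finitely generated group have $O(n)$ elements, then the group is virtually cyclic.

\section{Technical Lemmas}\label{sec:lemmas}

In this section $X$ is an infinite minimal subshift. We begin by extending each pattern as far as it is forced.

\begin{lemma}\label{lem:closure}
For every pattern, there is a largest interval that it forces.
\end{lemma}

\begin{proof}
The union of two forced intervals is forced, so it suffices to bound their lengths. Take $x$ in the cylinder of the pattern, and $p\geq1$ such that $\sigma^px$ also lies in the cylinder. If $J$ is forced, then $x_{i+p}=x_i$ for all $i\in J$. If there were arbitrarily long such intervals, then by compactness $X$ would contain a point of period $p$.
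\end{proof}

The \emph{closure} of a pattern is its unique extension to the largest interval that it forces. A pattern and its closure have the same cylinder. A pattern is \emph{closed} if it equals its closure; the corresponding words are the bispecial words of $X$. We write $J(\beta)$ for the interval on which a closed pattern $\beta$ is defined.

A \emph{core} of a closed pattern $\beta$ is an interval $I\subset J(\beta)$ such that $\beta|_I$ has cylinder $[\beta]$. In this case $\beta$ is the closure of $\beta|_I$, and every interval between $I$ and $J(\beta)$ is also a core.

Fix a positive integer $N$. We define $\dep(\beta)$ to be the largest $t\geq0$ for which $\beta$ has a core $I$ with
\begin{equation}\label{eq:depth}
I^t\subset J(\beta)\qquad\text{and}\qquad|I^t|\leq N.
\end{equation}
If there is no such $t$, we set $\dep(\beta)=0$. The depth depends on $N$ and is invariant under translation. Deep patterns are rare:

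\begin{lemma}\label{lem:count}
For $t\geq1$, there are at most $NP_X(N)/t^2$ closed patterns of depth at least $t$, up to translation.
\end{lemma}

\begin{proof}
Choose one pattern $\beta$ from each translation class, and a core $I$ of $\beta$ satisfying~\eqref{eq:depth}. Each of the $(t+1)^2$ intervals $K$ with $I\subset K\subset I^t$ is a core, and gives a word $\beta|_K$ of length at most $N$. By taking its closure, we recover from this word both the class of $\beta$ and the position of $K$ inside $J(\beta)$. So different pairs $(\beta,K)$ give different words. There are at most $NP_X(N)$ words of length at most $N$.
\end{proof}

An automorphism acts on those closed patterns that are deep compared with its range:

\begin{lemma}\label{lem:action}
Let $R\geq1$, let $\varphi\in\Aut_R(X)$, and let $\beta$ be a closed pattern with $\dep(\beta)\geq2R$. There is a unique closed pattern $\varphi\beta$ such that $[\varphi\beta]=\varphi[\beta]$ and $J(\varphi\beta)\supset J(\beta)^{-R}$. It satisfies
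\[
J(\varphi\beta)\subset J(\beta)^R\qquad\text{and}\qquad|\dep(\varphi\beta)-\dep(\beta)|\leq2R.
\]
\end{lemma}

\begin{proof}
Write $J=J(\beta)$ and $t=\dep(\beta)$, and let $I$ be a core satisfying~\eqref{eq:depth}. All points of $\varphi[\beta]$ agree on $J^{-R}$, and
\[
I^R\subset I^{t-R}\subset J^{-R}.
\]
Conversely, if $y\in X$ agrees with a point of $\varphi[\beta]$ on $I^R$, then $\varphi^{-1}y$ agrees with $\beta$ on $I$, and so $y\in\varphi[\beta]$. Thus $\varphi[\beta]$ is the cylinder of a pattern on $I^R$. Let $\varphi\beta$ be the closure of this pattern. Its domain $J'$ is the largest interval containing $J^{-R}$ on which all points of $\varphi[\beta]$ agree. This gives existence and uniqueness.

Applying $\varphi^{-1}$, we see that all points of $[\beta]$ agree on the interval $(J')^{-R}$, which contains $I$. Hence $(J')^{-R}\subset J$, that is, $J'\subset J^R$.

The interval $I^R$ is a core of $\varphi\beta$. Its enlargement $(I^R)^{t-2R}=I^{t-R}$ lies in $J'$ and has length at most $N$. Therefore $\dep(\varphi\beta)\geq t-2R$.

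It remains to show that $\dep(\varphi\beta)\leq t+2R$, which is clear if $\dep(\varphi\beta)<2R$. Otherwise $\varphi^{-1}(\varphi\beta)$ is defined, and it equals $\beta$ by uniqueness. The inequality just proved, applied to $\varphi^{-1}$, gives $t\geq\dep(\varphi\beta)-2R$.
\end{proof}

Although $\varphi\beta$ may be much longer than $N$, its endpoints are within $R$ of those of $\beta$. This lets us distinguish automorphisms modulo the shift.

\begin{lemma}\label{lem:free}
Let $R\geq1$, and let $\beta$ be a closed pattern with $\dep(\beta)\geq2R$ and $|J(\beta)|\geq L(4R)$. If $\varphi,\psi\in\Aut_R(X)$ and $\psi\beta$ is a translate of $\varphi\beta$, then $\psi\in\varphi\langle\sigma\rangle$.
\end{lemma}

\begin{proof}
There is $j\in\Z$ with $J(\psi\beta)=J(\varphi\beta)-j$ and $\psi[\beta]=\sigma^j\varphi[\beta]$. By Lemma~\ref{lem:action}, the left endpoints of both intervals are within $R$ of $\min J(\beta)$, so $|j|\leq2R$. Thus $\theta=\psi^{-1}\sigma^j\varphi$ lies in $\Aut_{4R}(X)$ and maps $[\beta]$ to itself. For $x\in[\beta]$, the points $x$ and $\theta x$ agree on $J(\beta)$. By Lemma~\ref{lem:identity}, $\theta=\id$.
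\end{proof}

Next we show that an infinite group cannot keep a pattern deep. The argument adapts the barrier argument of~\cite{CKstr} to barriers that move and change shape.

\begin{lemma}\label{lem:descent}
Let $r\geq1$ and let $S\subset\Aut_r(X)$ be a finite symmetric set. Assume that the group $\Gamma=\langle S\rangle$ has infinite image in $\Aut(X)/\langle\sigma\rangle$. For every closed pattern $\beta_0$, there is a finite sequence of closed patterns $\beta_0,\dots,\beta_m$ such that $\dep(\beta_m)<2r$ and, for each $i<m$,
\[
\dep(\beta_i)\geq2r\qquad\text{and}\qquad\beta_{i+1}=s_i\beta_i\ \text{ for some }s_i\in S.
\]
\end{lemma}

\begin{proof}
Suppose there is no such sequence. Then the elements of any word in $S$ can be applied in turn to $\beta_0$, and all the resulting patterns have depth at least $2r$. For each $\gamma\in\Gamma$, choose a word representing $\gamma$ and let $\beta_\gamma$ be the final pattern, so that $[\beta_\gamma]=\gamma[\beta_0]$. By Lemma~\ref{lem:count}, the length $|J(\beta_\gamma)|$ takes only finitely many values.

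For a closed pattern $\beta$ and $p\geq1$, set
\[
U_p(\beta):=[\beta]\cap\sigma^{-p}[\beta],\qquad J_p(\beta):=[\min J(\beta),\ \max J(\beta)+p].
\]
We claim that if $x,y\in U_p(\beta_0)$ agree on $J_p(\beta_0)$, then $\gamma x$ and $\gamma y$ agree on $J_p(\beta_\gamma)$. By induction, it suffices to treat one step $\beta\mapsto s\beta$. Let $x,y\in U_p(\beta)$ agree on $J_p(\beta)$. Then $sx$ and $sy$ agree on $J_p(\beta)^{-r}$. They both lie in $U_p(s\beta)$, so they also agree on $J(s\beta)$ and on $J(s\beta)+p$. Since $J(s\beta)\supset J(\beta)^{-r}$, these last two intervals contain, respectively, the left and right endpoints of $J_p(\beta)^{-r}$. So the three intervals cover $J_p(s\beta)$, which proves the claim.

Let $p_0$ bound the gaps between returns to $[\beta_0]$. By the claim, for each $p\leq p_0$ the automorphism $\gamma$ induces a map
\[
\{x|_{J_p(\beta_0)}\colon x\in U_p(\beta_0)\}\longrightarrow\A^{|J(\beta_\gamma)|+p},\qquad x|_{J_p(\beta_0)}\longmapsto(\gamma x)|_{J_p(\beta_\gamma)}.
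\]
As $\gamma$ varies, only finitely many collections of such maps arise. Suppose that $\gamma$ and $\gamma'$ induce the same collection, and put $j=\min J(\beta_\gamma)-\min J(\beta_{\gamma'})$. If $n$ and $n+p$ are consecutive return times of a point $x$ to $[\beta_0]$, then $\gamma'x$ and $\sigma^j\gamma x$ agree on $J_p(\beta_{\gamma'})+n$. These intervals cover $\Z$, so $\gamma'=\sigma^j\gamma$. Hence $\Gamma$ has finite image in $\Aut(X)/\langle\sigma\rangle$, a contradiction.
\end{proof}

The last lemma selects the scale $N$, using a doubling argument as in~\cite{CKstr}.

\begin{lemma}\label{lem:scale}
Assume that $\liminf P_X(n)/n^2<C$. There are arbitrarily large powers of two $N$ such that $P_X(N)\leq4CN^2$ and some closed pattern has depth at least $N/16$.
\end{lemma}

\begin{proof}
Since $P_X$ is nondecreasing, there are arbitrarily large powers of two $N_0$ with $P_X(N_0)\leq4CN_0^2$. Starting from $N=N_0$, replace $N$ by $N/2$ for as long as $N>1$ and $P_X(N)>8P_X(N/2)$. Suppose this stops at $N=N_0/2^j$. Then
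\[
1\leq P_X(N)\leq8^{-j}\cdot4CN_0^2\leq4CN^2.
\]
In particular $8^j\leq4CN_0^2$, and so $N\geq(N_0/4C)^{1/3}$. Thus $N$ is large when $N_0$ is large, and $P_X(N)\leq8P_X(N/2)$.

Let $t=N/16$. If no pattern on an interval $I$ of length $\ell$ forces $I^t$, then $P_X(\ell+2t)\geq2P_X(\ell)$. If this were so for each $\ell\in\{8t,10t,12t,14t\}$, we would have $P_X(N)\geq16P_X(N/2)$. Therefore some pattern on an interval $I$ with $|I|\leq14t$ forces $I^t$. Its closure has depth at least $t$.
\end{proof}

\section{Structure of $\Aut(X)$}\label{sec:structure}

We first bound the number of automorphisms of a given range, and then deduce Theorem~\ref{th:main}.

\begin{theorem}\label{thm:linear}
Let $X$ be an infinite minimal subshift with $\liminf P_X(n)/n^2<C$. Let $r\geq1$, and suppose that some finite subset of $\Aut_r(X)$ generates an infinite subgroup of $\Aut(X)/\langle\sigma\rangle$. Then for every $R\geq r$, the set $\Aut_R(X)$ meets at most $2^{21}CR$ cosets of $\langle\sigma\rangle$.
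\end{theorem}

\begin{proof}
Fix $R\geq r$. Choose $N$ as in Lemma~\ref{lem:scale}, so large that $t:=N/32$ is an integer with $t\geq\max\{6R,L(4R)\}$. By Lemma~\ref{lem:count}, the number of translation classes of closed patterns of depth at least $t$ is at most
\[
\frac{N\cdot4CN^2}{t^2}=2^{12}CN.
\]
The interval $[t,2t)$ contains $\lfloor t/6R\rfloor\geq N/(384R)$ disjoint blocks of $6R$ consecutive integers. So there is a block $[u,u+6R)$ among them such that at most
\[
2^{12}\cdot384\cdot CR\leq2^{21}CR
\]
translation classes have their depth in this block.

By Lemma~\ref{lem:scale}, there is a closed pattern $\beta_0$ of depth at least $2t$. Let $\beta_0,\dots,\beta_m$ be the sequence given by Lemma~\ref{lem:descent}. Its depths start at or above $u+6R$ and end below $u$. By Lemma~\ref{lem:action}, they change by at most $2r\leq2R$ at each step. Hence some term $\beta$ of the sequence satisfies
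\[
u+2R\leq\dep(\beta)<u+4R.
\]
By Lemma~\ref{lem:action} again, for every $\varphi\in\Aut_R(X)$ the pattern $\varphi\beta$ is defined and has depth in $[u,u+6R)$. So the patterns $\varphi\beta$ fall into at most $2^{21}CR$ translation classes. Finally $|J(\beta)|\geq t\geq L(4R)$, so by Lemma~\ref{lem:free}, automorphisms that give the same class lie in the same coset of $\langle\sigma\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If (ii) holds, then $\Aut(X)/\langle\sigma\rangle$ has an element of infinite order, so (i) fails.

Conversely, suppose that (i) fails, and fix $C>\liminf P_X(n)/n^2$. For some $r\geq1$, a finite symmetric set $S\subset\Aut_r(X)$ generates an infinite subgroup $\overline\Gamma$ of $\Aut(X)/\langle\sigma\rangle$. A product of at most $n$ elements of $S$ lies in $\Aut_{rn}(X)$. By Theorem~\ref{thm:linear}, the balls of radius $n$ in $\overline\Gamma$ have $O(n)$ elements. By Justin's theorem, $\overline\Gamma$ is virtually cyclic. As it is infinite, some $a\in\Aut(X)$ has infinite order modulo $\langle\sigma\rangle$. Since $X$ is infinite, $\sigma$ also has infinite order, and so $H:=\langle a,\sigma\rangle$ is isomorphic to $\Z^2$.

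It remains to bound the index of $H$. Choose $\rho\geq1$ with $a\in\Aut_\rho(X)$. Let $g_1H,\dots,g_mH$ be distinct cosets, and choose $R_0\geq r$ with $g_1,\dots,g_m\in\Aut_{R_0}(X)$. For each $n$, the automorphisms $g_ia^j$ with $1\leq i\leq m$ and $|j|\leq n$ lie in $\Aut_{R_0+\rho n}(X)$, and they lie in distinct cosets of $\langle\sigma\rangle$. By Theorem~\ref{thm:linear},
\[
m(2n+1)\leq2^{21}C(R_0+\rho n).
\]
Letting $n\to\infty$ gives $m\leq2^{20}C\rho$. Thus $H$ has index at most $2^{20}C\rho$ in $\Aut(X)$.
\end{proof}

We now check that Theorem~\ref{th:main} is optimal. The examples come from the following result.

\begin{theorem}[Pavlov--Schmieding~\cite{PS}]\label{thm:PS}
For every countable locally finite group $G$ and every unbounded increasing function $f$ on the positive integers, there is a minimal subshift $Y$ with $\Aut(Y)/\langle\sigma\rangle\cong G$ and $P_Y(n)=o(nf(n))$.
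\end{theorem}

Taking $f(n)=n$ shows that every countable locally finite group occurs in alternative (i).

Now let $Y$ be any infinite minimal subshift. It has only countably many continuous eigenvalues, so there is an irrational $\alpha$ such that $e^{2\pi ij\alpha}$ is not an eigenvalue for any $j\neq0$. The product of $Y$ with the circle rotation by $\alpha$ is then minimal. Let $Z$ be the Sturmian shift of slope $\alpha$. It factors onto this rotation, and the points of $Z$ that are alone in their fibers are dense. A nonempty closed invariant subset of $X:=Y\times Z$ projects onto the product of $Y$ with the circle, so it contains a dense subset of $X$. Hence $X$ is minimal, and
\[
P_X(n)=(n+1)P_Y(n).
\]
The map $\varphi\mapsto\varphi\times\id$ embeds $\Aut(Y)$ into $\Aut(X)/\langle\sigma\rangle$. In particular, this quotient is not locally finite, because $\Aut(Y)$ contains the shift of $Y$.

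If $Y$ is Sturmian, we obtain an example of alternative (ii) with $P_X(n)=(n+1)^2$. If $Y$ is given by Theorem~\ref{thm:PS} with $G$ infinite, then $P_X(n)=o(n^2f(n))$, and $\Aut(Y)$ is not virtually cyclic. Then $\Aut(X)/\langle\sigma\rangle$ is neither locally finite nor virtually cyclic, and both alternatives fail.

\section{Shifts of stretched exponential growth}

We turn to the second theorem, which we restate.

\begin{thm2*}
Let $(X,\sigma)$ be a minimal subshift with
\[
\liminf_{n\to\infty}\frac{\log P_X(n)}{(n/\log n)^{2/3}}=0 .
\]
Then every finitely generated, torsion-free, metabelian subgroup of $\Aut(X)$ is virtually nilpotent.
\end{thm2*}

The algebraic input is a standard argument of the kind Rosenblatt~\cite{R} used to find free subsemigroups in solvable groups. We include the proof.

\begin{lemma}\label{lem:algebra}
Let $G$ be a finitely generated, torsion-free, metabelian group that is not virtually nilpotent. There exist $a,b\in G$ such that the conjugates $b_i:=a^iba^{-i}$ commute with each other, and $\prod_{i=0}^{k-1}b_i^{m_i}\neq1$ for every $k\geq1$ and every nonzero $(m_0,\dots,m_{k-1})\in\{-1,0,1\}^k$.
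\end{lemma}

\begin{proof}
Write $M=[G,G]$ additively. It is a finitely generated module over the commutative ring $\Z[G/M]$. For $a\in G$ and $b\in M$, let the variable $z$ act on $M$ as conjugation by $a$. Since $M$ is torsion-free, the annihilator of $b$ in $\Z[z]$ has the form $f\Q[z]\cap\Z[z]$ for some $f\in\Q[z]$. If $f=0$, then $a$ and $b$ are as required. Otherwise $f(0)\neq0$, because $z$ acts invertibly.

Suppose that $f$ has a root $\theta$ that is not a root of unity. By Kronecker's theorem, $|\theta|>1$ for some absolute value on $\Q(\theta)$, archimedean or not. Choose $e\geq1$ with $|\theta^e|\geq2$. No nonzero polynomial with coefficients in $\{-1,0,1\}$ vanishes at $\theta^e$, since its leading term dominates the others. So $a^e$ and $b$ are as required.

In the remaining case, for every $a\in G$ and $b\in M$ there are $e,\ell\geq1$ with $(a^e-1)^\ell b=0$. Apply this to generators $a_1,\dots,a_s$ of $G$ and to finitely many module generators of $M$. We obtain $e$ and $\ell$ such that each of the commuting operators $(a_i^e-1)^\ell$ vanishes on $M$. Then $\langle M,a_1^e,\dots,a_s^e\rangle$ is nilpotent and has finite index in $G$, contrary to assumption.
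\end{proof}

To prove Theorem~\ref{th:main2}, we build a binary tree of clopen sets, using Lemma~\ref{lem:barrier} to split each one. Each split examines $X$ after one more automorphism has been applied. We choose these automorphisms to correspond to orthogonal steps in $\Z^k$. After $j$ splits the range has then grown by a factor of order $\sqrt j$ rather than $j$, and this gives the improved exponent.

\begin{proof}[Proof of Theorem~\ref{th:main2}]
Suppose that $\Aut(X)$ has a finitely generated, torsion-free, metabelian subgroup that is not virtually nilpotent. Take $a,b$ as in Lemma~\ref{lem:algebra}, and choose $r\geq1$ with $a,b\in\Aut_r(X)$. Fix a large integer $k$. For $\bu=(u_0,\dots,u_{k-1})\in\Z^k$, put
\[
\Phi(\bu):=\prod_{i=0}^{k-1}b_i^{u_i}=b^{u_0}a\,b^{u_1}a\cdots a\,b^{u_{k-1}}a^{-(k-1)}.
\]
Then $\Phi$ is a homomorphism on $\Z^k$, and
\begin{equation}\label{eq:range}
\Phi(\bu)\in\Aut_{r(2k+\|\bu\|_1)}(X).
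\end{equation}
For nonzero $\bm\in\{-1,0,1\}^k$, the automorphism $\Phi(\bm)$ has infinite order and lies in $\Aut_W(X)$, where $W:=3rk$. Set
\[
h:=\left\lfloor\frac{k}{6\log_2k}\right\rfloor,\qquad D:=\big\lceil rk(6+\sqrt h)\big\rceil,
\]
and for $x\in X$ and $\bq\in\Z^k$ define
\[
c_x(\bq):=(\Phi(\bq)x)|_{[-W,W]}.
\]
If $\|\bq\|_2^2\leq hk$, then $\|\bq\|_1\leq k\sqrt h$. For such $\bq$, it follows from~\eqref{eq:range} that $c_x(\bq)$ is determined by $x|_{[-D,D]}$. We claim that
\begin{equation}\label{eq:goal}
P_X(2D+1)\geq2^h.
\end{equation}
This is clear if $P_X(2D+1)\geq2^{k/2}$, so assume that $P_X(2D+1)<2^{k/2}$.

By a \emph{node of level} $j$ we mean a pair $(K,U)$ with the following properties:
\begin{itemize}
\item $K\subset\Z^k$ contains $0$ and at most $j$ other vectors, and $\|\bq\|_2^2\leq jk$ for all $\bq\in K$;
\item $U=\{y\in X\colon c_y|_K=c_x|_K\}$ for some $x\in X$.
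\end{itemize}
A node of level $0$ exists, with $K=\{0\}$. We show that each node $(K,U)$ of level $j<h$ has two children of level $j+1$.

Fix $x\in U$. To each $\bu\in\{0,1\}^k$, assign the word $(\Phi(\bu)x)|_{[-D,D]}$ together with the inner products $\langle\bu,\bq\rangle$ for $\bq\in K$. Each inner product has absolute value at most $k\sqrt h$. So the number of possible assignments is less than
\[
2^{k/2}(2k\sqrt h+1)^h\leq2^{k/2}k^{3h}\leq2^k,
\]
and two vectors $\bu\neq\bu'$ receive the same one. The difference $\bm:=\bu'-\bu$ is a nonzero element of $\{-1,0,1\}^k$ and is orthogonal to every vector of $K$.

For $\bq\in K$, the automorphism $\Phi(\bq-\bu)$ has range $D-W$, by~\eqref{eq:range}. Apply it to the points $\Phi(\bu)x$ and $\Phi(\bu')x$, which agree on $[-D,D]$. This gives
\begin{equation}\label{eq:period}
c_x(\bq+\bm)=c_x(\bq)\qquad\text{for all }\bq\in K.
\end{equation}
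On the other hand, $U$ is open, and its points agree on $[-W,W]$ because $0\in K$. As $\Phi(\bm)\in\Aut_W(X)$ has infinite order, Lemma~\ref{lem:barrier} provides $y\in U$ with $\Phi(\bm)y\notin U$. This means that $c_y(\bq+\bm)\neq c_y(\bq)$ for some $\bq\in K$. Since $c_y(\bq)=c_x(\bq)$, it follows from~\eqref{eq:period} that
\[
c_y(\bq+\bm)\neq c_x(\bq+\bm).
\]
Let $K':=K\cup\{\bq+\bm\}$. By orthogonality,
\[
\|\bq+\bm\|_2^2=\|\bq\|_2^2+\|\bm\|_2^2\leq(j+1)k.
\]
So $K'$, together with $x$ and with $y$ respectively, defines two nodes of level $j+1$. Their clopen sets lie in $U$ and are distinguished by the value of $c$ at $\bq+\bm$.

Repeating this construction gives $2^h$ nodes of level $h$. Points taken from two different such nodes have different values of $c$ at some vector $\bq$ with $\|\bq\|_2^2\leq hk$. Hence they differ on $[-D,D]$, which proves~\eqref{eq:goal}.

Finally, $D=O\big(k^{3/2}(\log k)^{-1/2}\big)$, where the implied constant depends only on $r$. So there is $\varepsilon>0$ such that, for all large $n$, the choice
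\[
k=\big\lfloor\varepsilon n^{2/3}(\log n)^{1/3}\big\rfloor
\]
gives $2D+1\leq n$. For this choice, $h\geq\varepsilon'(n/\log n)^{2/3}$ for some constant $\varepsilon'>0$. By~\eqref{eq:goal},
\[
\log P_X(n)\geq\varepsilon'(\log2)\,(n/\log n)^{2/3}
\]
for all large $n$, contradicting the hypothesis.
\end{proof}

\end{document}
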